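# A Sign Rule for the Order of Phase Transitions in Barrier Crossing

Claude

*Autonomous unpublished manuscript*

**Abstract.** The activation barrier of a classical field under weak noise undergoes a transition as the system size increases. Bürki, Stafford and Stein found numerically that, for potentials with two anharmonic terms, its order follows from the signs and parities of those terms. We prove a complete sign rule for polynomial potentials of any degree and with any number of terms. It gives necessary and sufficient conditions for a pattern of signs to force a first-order transition, and for it to force a second-order one. Every other pattern allows both. For a large class of asymmetric potentials we also show that there is exactly one transition. As a special case, we determine the order for every barrier with two anharmonic terms, including an explicit threshold in the one case where the signs do not decide.

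## I. Introduction

A short extended system escapes from a metastable state through a spatially uniform saddle, while a long one escapes through an instanton [1,2]. The change between these regimes matters, for example, in the decay of metal nanowires [3]. It is formally equivalent to the crossover from thermal activation to quantum tunneling. Chudnovsky [4] showed that it can be of first or second order, depending on whether the period of oscillation in the inverted potential is monotonic in the energy. Expansion about the barrier top gives a sufficient condition for a first-order transition [5,6], but it cannot establish a second-order one.

Bürki, Stafford and Stein [6] asked how the order depends on the shape of a polynomial barrier. They classified the potentials $1-\alpha_2\phi^2+\alpha_m\phi^m+\alpha_n\phi^n$ with $\alpha_n>0$. Apart from their perturbative criterion, that classification rests on numerical integration.

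The period function also has a large mathematical literature. Its behavior is known for quartic potentials [7,8], even sextics [9], quintics with real critical points [10], and a single anharmonic term of any degree [11,12]. There are general criteria for monotonicity [13–16] and for bounding the number of extrema [17–20], whose hypotheses must be verified for each family. The usual pointwise tests are poorly suited to odd terms. For the inverted potential $U=x^2-x^5$, Opial's condition [13] that $U'/x$ be monotonic in $|x|$, Schaaf's condition [14] $5U'''^2>3U''U''''$, and Chicone's condition [15] that $U/U'^2$ be convex all fail near the origin. We know of no earlier classification covering arbitrary degree and arbitrarily many terms.

Here we give such a classification. It proves the findings of Ref. [6] for single barriers and determines exactly how far a rule based on signs extends. The proofs combine two classical devices: rescaling an orbit by its amplitude [13,21], and pairing points of equal energy on the two sides of the barrier [16]. The new ingredients are inequalities by which the softer side controls the stiffer one.

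## II. Model

We consider a field on $[-L/2,L/2]$ with Neumann boundary conditions, evolving by

$$
\partial_t\phi=\partial_{zz}\phi-V'(\phi)+\sqrt{2T}\,\eta(z,t), \tag{1}
$$

where $\eta$ is spatiotemporal white noise. The associated action is $\mathcal H=\int[\frac12(\partial_z\phi)^2+V]\,dz$. After rescaling, any polynomial with a quadratic maximum at the origin can be written as

$$
V(\phi)=V(0)-U(\phi),\qquad U(x)=x^2-\sum_{j=3}^n\alpha_jx^j . \tag{2}
$$

We call $V$ a *barrier* if it has a real critical point other than $0$. Let $h_*$ be the smaller of the values of $U$ at the nearest critical points to the left and right of the origin. A side with no critical point is assigned $+\infty$. Thus $h_*$ is the barrier height seen from the shallower adjacent well. Our theorems allow this critical point to be degenerate, but all the examples we construct have nondegenerate wells. Two barriers separated by an intermediate well are treated separately.

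As $T\to0$, the escape rate is governed by $e^{-\Delta W/T}$. As in Refs. [2,6], $\Delta W(L)$ is the least action of a transition state on the barrier, measured from the metastable state. The transition states are $\phi\equiv0$ and the stationary solutions that oscillate about it between the adjacent wells.

## III. Transition in activation behavior

A stationary solution obeys $\frac12\phi'^2+U(\phi)=h$. For $0<h<h_*$, let $X_+(h)$ and $-X_-(h)$ be its turning points. Its half-period and reduced action are

$$
\ell(h)=\int_{-X_-}^{X_+}\frac{dx}{\sqrt{2(h-U)}},\qquad
S(h)=\int_{-X_-}^{X_+}\sqrt{2(h-U)}\,dx . \tag{3}
$$

The function $\ell=S'$ is analytic. It tends to $L_c=\pi/\sqrt2$ as $h\to0$ and diverges as $h\to h_*$.

A solution made of $N$ half-periods has $L=N\ell(h)$ and relative action $NS(h)+(h_*-h)L$. The uniform saddle has relative action $h_*L$. Therefore

$$
\Delta W(L)=\min_{0\le h\le h_*}\,[\,S(h)+(h_*-h)L\,]. \tag{4}
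$$

Indeed, no transition state lies below the right-hand side. The minimum is not at $h_*$, since $\ell$ diverges there. It is thus attained at $h=0$ or at a solution of $\ell(h)=L$, and each of these is a transition state.

We call the transition *first order* if $\Delta W$ has a kink, and *second order* if it is continuously differentiable. The one-sided slopes of (4) are the extreme values of $h_*-h$ over the minimizers, so a kink occurs exactly when there are several minimizers.

If $\ell$ is nondecreasing, then $S$ is strictly convex and the minimizer is unique. Otherwise some line of positive slope touches the graph of $S$ from below at two points. This is Chudnovsky's criterion [4]: *the transition is first order if and only if $\ell'<0$ somewhere.* If $\ell'>0$ on $(0,h_*)$, then $\Delta W$ is analytic except at $L_c$.

Equation (4) also shows that the uniform saddle is optimal precisely for $L\le L_1$, where

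$$
L_1=\inf_{0<h\le h_*}S(h)/h\le L_c . \tag{5}
$$

If $L_1<L_c$, there is a kink at $L_1$, and the bifurcation at $L_c$ is preempted.

## IV. Order of the transition

A *sign pattern* specifies whether each $\alpha_j$ is positive, negative or zero. We call a nonzero term *hard* if $j$ is even and $\alpha_j<0$, and *soft* otherwise. A pattern admits a barrier exactly when it contains a soft term, and we assume this throughout.

Give each term the weight

$$
w(j)=\begin{cases}j-2,&j\text{ even},\\ 2(j-2),&j\text{ odd}.\end{cases} \tag{6}
$$

Let $\rho_{\min}$ and $\rho_{\max}$ be the least and greatest weights of the soft terms. Let $\lambda$ be the least weight of a hard term, with $\lambda=2n$ if there is none. Our main result is the following.

**Theorem 1 (sign rule).** *Fix a sign pattern.*

- *Every barrier with this pattern has a **first-order** transition if and only if $\lambda<\rho_{\min}$.*
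- *Every barrier with this pattern has a **second-order** transition if and only if $\lambda\ge\rho_{\max}$ and all nonzero odd coefficients have the same sign. In that case $\ell'>0$ on $(0,h_*)$.*
- *For every other pattern, each order occurs on a nonempty open set of coefficient magnitudes.*

Two further results describe first-order cases in more detail.

**Theorem 2.** *Suppose there is a hard term, every hard exponent is smaller than every soft exponent, and all nonzero odd coefficients have the same sign. Then $\ell$ has exactly one critical point in $(0,h_*)$, a nondegenerate minimum. The function $\Delta W$ is analytic except for a single kink, at $L_1<L_c$.*

**Theorem 3.** *Let $U=x^2+ax^m-bx^n$, with $a,b>0$ and odd exponents $3\le m<n$. The transition is first order if and only if*

$$
\frac{m(n-m)}{n-2}\,a\left[\frac{m(m-2)\,a}{n(n-2)\,b}\right]^{\frac{m-2}{n-m}}<2 . \tag{7}
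$$

*When (7) holds, $L_1<L_c$. Otherwise $\ell'>0$ on $(0,h_*)$.*

The reflection $\phi\to-\phi$ reverses all odd coefficients and leaves $\ell$ unchanged, and we use it freely. The rest of this section sets up the tools for the proofs.

### A. Expansion at the top of the barrier

Put $A(x)=\sum_j\alpha_jx^{j-2}$ and $u=x\sqrt{1-A}$. By Lagrange inversion, the coefficient of $u^p$ in $dx/du$ is $[x^p](1-A)^{-(p+1)/2}$, where $[x^p]$ extracts a Taylor coefficient. Changing variables from $x$ to $u$ in (3) gives

$$
\ell(h)=L_c\sum_{r\ge0}\binom{2r}{r}\Big(\frac h4\Big)^r\,[x^{2r}](1-A)^{-r-1/2}. \tag{8}
$$

The series converges near $h=0$, locally uniformly in the $\alpha_j$.

Any monomial of even degree in the expansion of $(1-A)^{-r-1/2}$ contains an even number of odd factors. Hence the terms of (8) with $0<2r<\min(\lambda,\rho_{\min})$ vanish. For $2r=\min(\lambda,\rho_{\min})$,

$$
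[x^{2r}](1-A)^{-r-1/2}=\big(r+\tfrac12\big)\Big[\alpha_{2r+2}+\tfrac12\big(r+\tfrac32\big)\alpha_{r+2}^2\Big], \tag{9}
$$

where the last term is present only for odd $r$.

If $\lambda<\rho_{\min}$, only the hard term contributes to (9). Then $\ell$ initially decreases, and the transition is first order. This local implication is essentially the perturbative criterion of Ref. [6]. All the other assertions require control of the whole energy range.

### B. Comparing the two sides

Write $\theta=x\,d/dx$ and $D=h\,d/dh$, and define

$$
G=\frac{U'}x=2-\sum_j j\alpha_jx^{j-2},\qquad
q=-\theta G=\sum_j j(j-2)\alpha_jx^{j-2},
$$

$$
\kappa=\frac qG,\qquad \nu=\frac{\theta U}{U}. \tag{10}
$$

For any function $f$ and $x>0$, let $f_\pm(x)=f(\pm x)$. We compare $f_+$ with $f_-$ in two ways:

- *At equal amplitude*, both are evaluated at the same $x$.
- *At equal energy*, they are evaluated at $X_+(h)$ and $X_-(h)$ respectively.

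For an amplitude $x$, set $\langle f\rangle(t)=\int_t^1 s f(xs)\,ds$. The travel time $\tau_\pm$ from the origin to the turning point $\pm x$, and an associated linear functional $J_\pm$, are

$$
\tau_\pm(x)=\int_0^1\frac{dt}{(2\langle G_\pm\rangle)^{1/2}},\qquad
J_\pm(f)=\int_0^1\frac{\langle f_\pm\rangle\,dt}{(2\langle G_\pm\rangle)^{3/2}} . \tag{11}
$$

Each integrand is $(1-t)^{-1/2}$ times a smooth function, so we may differentiate under the integral:

$$
\theta\tau_\pm=J_\pm(q),\qquad
\theta^2\tau_\pm=J_\pm(\theta q)+3\int_0^1\frac{\langle q_\pm\rangle^2\,dt}{(2\langle G_\pm\rangle)^{5/2}} . \tag{12}
$$

Since $\ell=\tau_+(X_+)+\tau_-(X_-)$ and $D\ln X_\pm=1/\nu_\pm$, we have, at equal energy,

$$
D\ell=\frac{J_+(q)}{\nu_+}+\frac{J_-(q)}{\nu_-}. \tag{13}
$$

**Lemma 1.** *Suppose $\nu_+\le\nu_-$ at equal energy throughout $(0,h_*)$. Then $X_+\ge X_-$, and $G_+\le G_-$ at equal energy. If also $f_+/G_+\ge|f_-|/G_-$ at all equal energies, then $J_+(f)\ge|J_-(f)|$ at equal energy.*

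*Proof.* The ratio $X_+/X_-$ tends to $1$ as $h\to0$, and $D\ln(X_+/X_-)=1/\nu_+-1/\nu_-\ge0$. So $X_+\ge X_-$. The identities $G_\pm=h\nu_\pm/X_\pm^2$ and $X_\pm'=X_\pm/(h\nu_\pm)$ then give $G_+\le G_-$ and $X_+'\ge X_-'>0$.

Using the value of $U$ as the variable in both integrations of (11) yields

$$
J_\pm(f)=\int_0^h\frac{X_\pm'(e)}{[2(h-e)]^{3/2}}\int_e^h\frac{f_\pm}{G_\pm}\big(X_\pm(e')\big)\,de'\,de . \tag{14}
$$

The last assertion follows by comparing the integrands. ∎

## V. Potentials with a second-order transition

We first give a monotonicity criterion which, unlike Opial's, allows $\kappa$ to be negative on one side.

**Lemma 2.** *Let $c$ be the first positive zero of $G$. Suppose that on $(0,c)$ the function $G_-$ is positive, $\kappa_+$ is nondecreasing, and $|\kappa_-|\le\kappa_+$ at equal amplitude. Then $\ell'>0$ on $(0,h_*)$.*

*Proof.* We have $\theta\ln(G_-/G_+)=\kappa_+-\kappa_-\ge0$, so $G_-\ge G_+$ and $U_-\ge U_+$ on $(0,c)$. Thus $h_*=U(c)$ and $X_-\le X_+$. It follows that

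$$
|\kappa_-(X_-)|\le\kappa_+(X_-)\le\kappa_+(X_+).
$$

Integrating the identity $(2U-\theta U)'=\kappa U'$ gives

$$
2-\nu_\pm=\frac1h\int_0^h\kappa_\pm(X_\pm(e))\,de . \tag{15}
$$

Hence $\nu_+\le\nu_-$ at equal energy, and Lemma 1 gives $J_+(q)\ge|J_-(q)|$. Also $J_+(q)>0$, because $\kappa_+$ is nonnegative and has only isolated zeros.

If $\nu_+<\nu_-$ at the energy $h$, Eq. (13) is positive. If $\nu_+=\nu_-$, Eq. (15) forces $\kappa_+=\kappa_-$ at all lower equal energies. Both terms of (13) are then positive. ∎

We say that a polynomial $f$ has *type* $\lambda$ if its coefficients are nonnegative in degrees below $\lambda$ and nonpositive in all other degrees. Term by term, $x^{-\lambda}f(x)$ is then nonincreasing for $x>0$. It is strictly decreasing if some coefficient is positive.

**Lemma 3.** *If $q$ has type $\lambda$ and $c$ is the first positive zero of $G$, then $q>0$ and $\kappa$ is nondecreasing on $(0,c)$.*

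*Proof.* Since $G(c)<G(0)$, some coefficient of $q$ is positive. If $q(x_1)\le0$ for some $x_1\in(0,c)$, then $q<0$ on $(x_1,c]$. This would give $G(c)>G(x_1)>0$, which is false. So $q>0$ on $(0,c)$.

Next, $G^2\theta\kappa=q^2+G\,\theta q$, which is positive wherever $\theta q\ge0$. Suppose instead that $\theta q(x_1)=-\gamma<0$. Since $\theta q$ also has type $\lambda$, we have $\theta q\le-\gamma$ on $[x_1,c]$. On this interval, therefore,

$$
0\le q(x)\le q(x_1)-\gamma\ln(x/x_1).
$$

Integrating,

$$
G(x_1)=\int_{x_1}^c q\,\frac{dx}x\le\frac{q(x_1)^2}{2\gamma}.
$$

Thus $G^2\theta\kappa\ge q^2/2>0$ at $x_1$. ∎

We can now prove that the second condition in Theorem 1 is sufficient. Assume $\lambda\ge\rho_{\max}$, and reflect so that all odd coefficients are nonnegative. Separate the even and odd parts by writing

$$
G_\pm=G_e\mp g,\qquad q_\pm=q_e\pm q_o .
$$

Here $g$ and $q_o=\theta g$ have nonnegative coefficients, and $q_e=-\theta G_e$. Since $G_-\ge G_+$ and $V$ is a barrier, $G_+$ has a first positive zero $c$. On $(0,c)$ we have $G_e>g\ge0$.

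Both $q$ and $q_e$ have type $\lambda$. By Lemma 3, $\kappa_+$ is nondecreasing and $q_e+q_o\ge0$ on $(0,c]$. At equal amplitude,

$$
\tfrac12G_+G_-(\kappa_+-\kappa_-)=q_oG_e+q_eg, \tag{16}
$$

$$
\tfrac12G_+G_-(\kappa_++\kappa_-)=q_eG_e+q_og. \tag{17}
$$

The right side of (16) is at least $(q_o+q_e)g\ge0$. The right side of (17) is nonnegative wherever $q_e\ge0$.

Suppose then that $q_e(x)<0$ for some $x\in(0,c)$. Then $q_e<0$ on $[x,c]$, so

$$
0<G_e(x)\le G_e(c)=g(c).
$$

Since $q_e$ has type $\lambda$,

$$
0>q_e(x)\ge(x/c)^\lambda q_e(c)\ge-(x/c)^\lambda q_o(c).
$$

Multiplying these bounds gives

$$
q_e(x)G_e(x)\ge-(x/c)^\lambda q_o(c)g(c)\ge-q_o(x)g(x). \tag{18}
$$

The last step holds because $q_og$ has nonnegative coefficients and degree at most $\lambda$. This is where the doubled weight of the odd terms enters.

Both (16) and (17) are therefore nonnegative, that is, $|\kappa_-|\le\kappa_+$. Lemma 2 gives $\ell'>0$. ∎

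## VI. Potentials with a first-order transition: Hard even terms

We now prove Theorem 2. Reflect so that all odd coefficients are nonnegative. Then $\alpha_n>0$, so $G$ has a first positive zero $c$. As before, $G_-\ge G_+$ at equal amplitude, $h_*=U(c)$, and $X_-\le X_+$.

Let $m$ be the largest hard exponent, and put $k=m-2$. Since $(j-m)\alpha_j\ge0$ for every $j$, the following polynomials have nonnegative coefficients:

$$
\begin{aligned}
Y&=(m-\theta)U=kx^2+\sum_j(j-m)\alpha_jx^j,\\
Z&=(\theta-2)Y=\sum_j(j-2)(j-m)\alpha_jx^j,\\
P&=\theta q-kq=\sum_j j(j-2)(j-m)\alpha_jx^{j-2},\\
R&=q+kG=2k+\sum_j j(j-m)\alpha_jx^{j-2}.
\end{aligned} \tag{19}
$$

Each therefore satisfies $|f_-|\le f_+$, both at equal amplitude and at equal energy.

At the turning points, $Y_\pm=h(m-\nu_\pm)$. Hence, at equal energy,

$$
|m-\nu_-|\le m-\nu_+,\qquad\text{and in particular}\qquad \nu_+\le\nu_- . \tag{20}
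$$

Lemma 1 now gives $G_+\le G_-$ at equal energy, and then $J_+(P)\ge|J_-(P)|$. From (12),

$$
\theta^2\tau_\pm>k\,\theta\tau_\pm+J_\pm(P). \tag{21}
$$

Let $h$ be a critical point of $\ell$, and set

$$
\sigma=\frac{\theta\tau_+(X_+)}{\nu_+}=-\frac{\theta\tau_-(X_-)}{\nu_-}.
$$

We show in two steps that $h$ is a nondegenerate minimum.

**Step 1: $\sigma\ge0$.** Suppose $\sigma<0$. Then $\theta\tau_-(y)>0$ for $y=X_-(h)$. We compare the two sides at the common amplitude $y$.

Since $\kappa_\pm+k=R_\pm/G_\pm$, we have $\kappa_+\ge\kappa_-$ at equal amplitude on $(0,c)$. So $G_-/G_+$ is nondecreasing. The ratio $\langle G_-\rangle/\langle G_+\rangle$ is a weighted average of this function over $[ty,y]$. Thus

$$
\omega(t)=\big(\langle G_-\rangle/\langle G_+\rangle\big)^{3/2}
$$

is positive and nondecreasing on $[0,1]$.

Because $P\ge0$, the function $x^{-k}q_+$ is nondecreasing. So $q_+$ changes sign at most once, from negative to positive. It follows that, for some $t_0\in[0,1]$, $\langle q_+\rangle\le0$ for $t<t_0$ and $\langle q_+\rangle\ge0$ for $t>t_0$. Using also $q_+\ge q_-$, we obtain

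$$
\theta\tau_+(y)=\int_0^1\frac{\omega\,\langle q_+\rangle\,dt}{(2\langle G_-\rangle)^{3/2}}
\ge\omega(t_0)\int_0^1\frac{\langle q_+\rangle\,dt}{(2\langle G_-\rangle)^{3/2}}
\ge\omega(t_0)\,\theta\tau_-(y)>0 .
$$

By (21) and $J_+(P)\ge0$, the function $x^{-k}\theta\tau_+$ is increasing on $(0,c)$. Since $X_+\ge y$, this gives $\theta\tau_+(X_+)>0$, contradicting $\sigma<0$.

**Step 2: $\ell''(h)>0$.** On each side $D=\nu^{-1}\theta$, so

$$
D^2\tau=\frac{\theta^2\tau}{\nu^2}-\frac{\theta\nu\;\theta\tau}{\nu^3}.
$$

Inserting (21) and summing over the two sides gives

$$
h^2\ell''(h)>\frac{J_+(P)}{\nu_+^2}+\frac{J_-(P)}{\nu_-^2}+\sigma(\Psi_+-\Psi_-),
\qquad \Psi=\frac{k\nu-\theta\nu}{\nu^2}. \tag{22}
$$

The first two terms on the right have a nonnegative sum, by (20) and $J_+(P)\ge|J_-(P)|$.

For the last term, use $\theta\nu=\theta^2U/U-\nu^2$ and $\theta^2U=(m+2)\theta U-2mU-Z$. At the turning points these give

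$$
\Psi_\pm=1-\frac2m+\frac{2(m-\nu_\pm)^2}{m\,\nu_\pm^2}+\frac{Z_\pm}{h\,\nu_\pm^2}. \tag{23}
$$

Equation (20) and $|Z_-|\le Z_+$ show that $\Psi_+\ge\Psi_-$. Together with Step 1, this proves $\ell''(h)>0$.

Every critical point of $\ell$ is thus a nondegenerate minimum, so there is at most one. The hypotheses imply $\lambda<\rho_{\min}$, so $\ell$ initially decreases. Since it diverges at $h_*$, there is exactly one critical point.

The initial decrease also gives $L_1<L_c$, and hence a kink at $L_1$. For $L>L_1$, the minimizer in (4) is an interior point and must lie on the rising branch of $\ell$. It is therefore unique and analytic in $L$. This proves Theorem 2. ∎

## VII. Potentials with a first-order transition: Competing odd terms

We turn to Theorem 3, for which

$$
G_\pm=2\pm\big(ma\,x^{m-2}-nb\,x^{n-2}\big).
$$

The left side of (7) is the maximum of the bracket over $x>0$. So (7) says precisely that $G_-$ has no positive zero.

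**Suppose (7) holds.** Then $U_-$ is increasing. By Descartes' rule of signs, $G_+$ has a single positive zero $c$, which is simple. Thus $h_*=U_+(c)$ is the maximum of $U_+$ over $x>0$.

The odd part of $U$ vanishes at $x_0=(a/b)^{1/(n-m)}$, where $U_\pm(x_0)=x_0^2$. Choose an energy $h$ as follows:

- If $x_0\le c$, take $h=x_0^2$. Then $X_+=X_-=x_0$.
- If $x_0>c$, take $h=h_*>x_0^2$. Then $X_+=c<x_0<X_-$.

In both cases $X_+\le X_-$, and $U_\pm\le h$ on $[0,X_-]$. Since $U_++U_-=2x^2$, strict concavity of the square root gives

$$
S(h)\le\int_0^{X_-}\Big[\sqrt{2(h-U_+)}+\sqrt{2(h-U_-)}\Big]dx
<2\int_0^{\sqrt h}\sqrt{2(h-x^2)}\,dx=L_ch . \tag{24}
$$

By (5), $L_1<L_c$, and the transition is first order. Note that $\ell$ initially *increases* here, by (9). This first-order transition is invisible to the leading term at the barrier top.

**Suppose (7) fails.** After reflection, $G_+=2-ma\,x^{m-2}+nb\,x^{n-2}$ has a first positive zero $c$, and $q$ has type $n-2$. By Lemma 3, $\kappa_+$ is nondecreasing and $G_+\le2$ on $(0,c)$. On this interval $G_-=4-G_+\ge G_+$ and $q_-=-q_+$. Hence $|\kappa_-|\le\kappa_+$, and Lemma 2 gives $\ell'>0$. This proves Theorem 3. ∎

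## VIII. Potentials with either order

To finish the proof of Theorem 1, we show that both of its conditions are necessary.

### A. First-order examples

Suppose the condition for a forced second-order transition fails. We first find a two-term potential within the pattern that has a nondegenerate well and $\ell'(h)<0$ at some $h$.

- If $\lambda<\rho_{\max}$, keep a soft term of greatest weight and the hard term of least weight. Make the hard term small enough that the well survives. Section IV A then applies.
- If two odd coefficients have opposite signs, keep those two terms. Make the lower one small enough that (7) holds. Theorem 3 then applies.

The nondegenerate well, the orbit of energy $h$, and the inequality $\ell'(h)<0$ all persist under small changes of the coefficients. Restoring the remaining terms with small magnitudes gives an open set of first-order barriers with the prescribed pattern.

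### B. Second-order examples

Suppose $\lambda\ge\rho_{\min}$. Let $j$ be a soft exponent of weight $\rho_{\min}$, and reflect if necessary so that $\alpha_j>0$. By Sec. V, the potential $U^0=x^2-x^j$ has $\ell'>0$. We claim that the same holds for all potentials with the prescribed pattern that are sufficiently close to $U^0$.

Otherwise there are such potentials $U^i\to U^0$ and energies $h_i\in(0,h_*^i)$ with $\ell_i'(h_i)\le0$. The wells of $U^0$ are nondegenerate, so $h_*^i\to h_*^0$. Passing to a subsequence, let $h_i\to\bar h\in[0,h_*^0]$. There are three cases.

1. **$0<\bar h<h_*^0$.** Continuity gives $\ell_0'(\bar h)\le0$, a contradiction.

2. **$\bar h=0$.** For every $U^i$, the terms of (8) with $0<2r<\rho_{\min}$ vanish. Hence the functions $h^{1-\rho_{\min}/2}\ell_i'(h)$ are analytic on a fixed disk about $0$ and converge uniformly there. By (9), their limit is positive at $0$, again a contradiction.

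3. **$\bar h=h_*^0$.** Use Eq. (13). A side whose turning point tends to a regular point of $U^0$ contributes a bounded term. On at least one side, the turning point tends to a well. On any such side $\nu\to0^+$, while $\langle q\rangle/(1-t)$ converges uniformly to a continuous positive function on $[0,1]$. Since $\langle G\rangle\le C(1-t)$ for a constant $C$, Eq. (11) bounds $J(q)$ below by a positive constant. Thus $h_i\ell_i'(h_i)\to+\infty$, a contradiction.

This gives an open set of second-order barriers with the prescribed pattern. Together with Secs. IV A and V, it completes the proof of Theorem 1. ∎

## IX. Discussion

We have determined exactly when the signs of the coefficients of a polynomial barrier fix the order of its activation transition. Table I gives the result for two anharmonic terms.

**Table I.** Order of the transition for barriers $V=V(0)-\phi^2+\alpha_m\phi^m+\alpha_n\phi^n$, with $2<m<n$ and $\alpha_m\alpha_n\ne0$. In the last row, $a=|\alpha_m|$ and $b=|\alpha_n|$.

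| $m$ | $n$ | Conditions | Order |
|---|---|---|---|
| even | any | $\alpha_m>0$ | II |
| even | any | $\alpha_m<0$ | I, with exactly one transition |
| odd | even | $\alpha_n>0$ | II |
| odd | even | $\alpha_n<0$ and $n\ge2m-2$ | II |
| odd | even | $\alpha_n<0$ and $n<2m-2$ | I |
| odd | odd | $\alpha_m\alpha_n>0$ | II |
| odd | odd | $\alpha_m\alpha_n<0$ | I if (7) holds, II otherwise |

For $\alpha_n>0$, the table proves the numerical classification of Ref. [6] for single barriers. Theorem 3 also proves the observation made there that competing odd terms preempt the bifurcation at $L_c$. When (7) fails, a second well appears. Reference [6] then considers escape across two barriers together, while our statement concerns the barrier at the origin alone.

The known absence of first-order transitions for quartic barriers is the lowest case of the inequality $n\ge2m-2$. The degree by itself does not decide the order. For example, every barrier $-\phi^2+\phi^5-b\phi^6$ with $b>0$ is first order, whereas every barrier $-\phi^2+\phi^5-b\phi^8$ is second order.

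The rule also makes the role of the barrier top precise. Whenever the signs force a first-order transition, the first nonzero correction in (8) detects it. Forcing a second-order transition places a condition on every term of the potential.

Two questions remain open. For undecided patterns with three or more anharmonic terms, we have not located the boundary between the two orders. Outside the hypotheses of Theorem 2, we have not counted the kinks of a first-order barrier.

Since all three theorems are statements about the period function, they apply equally to the crossover between thermal activation and tunneling for a particle of constant mass [4], with $2L$ playing the role of the imaginary-time period.
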